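\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\f}{\mathfrak f}
\newcommand{\z}{\mathfrak z}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The finiteness of naturally reductive Einstein metrics}
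\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact simply connected homogeneous space has only finitely many naturally reductive Einstein metrics up to isometry and scaling. The bound depends only on the dimension, and no assumption is made on the isotropy representation. We also prove that a normal Einstein metric on such a space is unique up to scaling.
\end{abstract}
\maketitle

\section{Introduction}
Naturally reductive spaces come in continuous families. In dimensions $7$ and $8$ the lists of Storm \cite{Storm} already contain families with six parameters. One of the main uses of these spaces is the construction of Einstein metrics, as in the work of Jensen \cite{Jensen}, D'Atri and Ziller \cite{DZ}, and Wang and Ziller \cite{WZ85,WZ90}. We show that in no dimension does a continuous parameter, other than scale, survive the Einstein condition. Only the compact case is at issue, because a non-compact naturally reductive Einstein manifold is symmetric \cite{GZ}.

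This is a case of the finiteness problem: does a compact homogeneous space $G/H$ with finite fundamental group have only finitely many invariant Einstein metrics up to isometry and scaling? See \cite[Open Problem 1.1]{Jablonski}. B\"ohm, Wang and Ziller \cite{BWZ} proved that the moduli space is compact, and they conjectured finiteness when the isotropy summands are pairwise inequivalent. For such spaces Graev \cite{Graev} and Bettiol and Friedman \cite{BF} bound the number of isolated solutions. In \cite{BF} finiteness is obtained whenever a certain discriminant does not vanish.

\subsection{Results}
Let $G/H$ be a simply connected homogeneous space of dimension $n\geq2$, with $G$ compact and connected. Two metrics are \emph{homothetic} if they are isometric after scaling. We prove the following.
\begin{enumerate}[\hspace{20pt}(A)]
\item The $G$-invariant naturally reductive Einstein metrics on $G/H$ form at most $N(n)$ homothety classes. The group with respect to which a metric is naturally reductive is arbitrary, and may depend on the metric. Moreover, every continuous family of naturally reductive Einstein metrics on a compact simply connected manifold consists of homothetic metrics (Theorem \ref{thm:main}).
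\item Up to scaling, $G/H$ has at most one normal Einstein metric. In each dimension there are only finitely many compact simply connected normal homogeneous Einstein manifolds up to homothety (Theorem \ref{thm:normal}).
\end{enumerate}
Lauret and Will \cite{LW} pose the existence and uniqueness of normal Einstein metrics for non-simple $G$ as an open problem, and (B) settles the uniqueness. The second statement in (B) fails for naturally reductive metrics, because of the infinitely many examples on $S^2\times S^3$ in \cite{WZ90}. We do not solve the finiteness problem for arbitrary invariant metrics.

The proof of (A) extends a hypothetical family to a complex algebraic curve. The study of such a curve at its poles is a familiar tool, see \cite{Graev,BF} and, in celestial mechanics, \cite{AK}. Here it only shows that the varying parameters belong to flag manifolds. The main step uses positivity. We show that the arguments of these parameters can never reach $\pm\pi/8$, whereas a non-constant function on a complex algebraic curve takes negative values.

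\section{Preliminaries}
Throughout, $B$ is the Killing form. We use the following classical result, see also \cite{DZ}.

\begin{theorem}[Kostant, \cite{Kostant}]\label{thm:kostant}
Let $\g=\h\oplus\m$ be an effective naturally reductive decomposition with metric $g$. Then $[\m,\m]_\h\oplus\m$ is an ideal of $\g$. It carries a non-degenerate invariant symmetric bilinear form $Q$ with $Q|_{\m\times\m}=g$ and $[\m,\m]_\h\perp\m$.
\end{theorem}

It is convenient to work with the inverse of $Q$.

\begin{definition}
Let $H\subset G$ be compact connected Lie groups. An invariant Riemannian metric on $G/H$ is a \emph{Casimir metric} if its dual inner product on $(\g/\h)^*\subset\g^*$ is the restriction of an invariant symmetric bilinear form on $\g^*$. This form may be indefinite or degenerate. The metric is \emph{normal} if the form can be chosen positive definite.
\end{definition}

\begin{lemma}\label{lem:casimir}
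Every compact simply connected naturally reductive space is isometric to a space $G/H$ with a Casimir metric.
\end{lemma}
\begin{proof}
Let $G$ be the identity component of the compact group of isometries which preserve the canonical connection. The isotropy group $H$ is connected, and the connection gives an effective naturally reductive decomposition of $\g$. The ideal in Theorem \ref{thm:kostant} is a direct summand of $\g$. Hence $Q^{-1}$ is an invariant element of $S^2\g$. Its image in $S^2(\g/\h)$ is $g^{-1}$.
\end{proof}

Suppose $Q$ is a non-degenerate invariant form on $\g$ which is positive definite on $\m=\h^\perp$. Let $C=-\sum_a\ad(Z_a)\ad(Z^a)$, where $Z_a,Z^a$ are $Q$-dual bases of $\h$, and let $e_l$ be an orthonormal basis of $\m$. For $X\in\m$ we have
\begin{align}
-B(X,X)&=\textstyle\sum_l|[X,e_l]_\m|^2+2Q(CX,X),\label{eq:killing}\\
\Ric(X,X)&=-\tfrac14B(X,X)+\tfrac12Q(CX,X),\label{eq:ricci}
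\end{align}
see \cite{WZ85}. Neither formula needs $Q$ to be definite on $\h$. The first follows from invariance. The second follows from the first by tracing
\[
R(X,Y,Y,X)=\tfrac14|[X,Y]_\m|^2+Q([X,Y]_\h,[X,Y]_\h).
\]

By Bochner's theorem, a compact homogeneous Einstein manifold which is not a torus has positive Einstein constant. From now on Einstein metrics are normalized by
\[
\Ric=\tfrac14g.
\]

\section{The Einstein equations}\label{sec:equations}
Fix compact connected groups $H\subset G$. Decompose into simple ideals and centers:
\[
\g=\bigoplus_i\g_i\oplus\z(\g),\qquad \h=\bigoplus_\alpha\h_\alpha\oplus\z(\h).
\]
Let $b$ be an invariant inner product on $\g$ which equals $-B$ on $[\g,\g]$. Let $\kk_i$ be the projection of $\h$ to $\g_i$, and let $\p_i$ be its orthogonal complement in $\g_i$. Put
\[
\kk:=\bigoplus_i\kk_i\oplus\z(\g),\qquad P:=\{i:\p_i\neq0\},\qquad \f:=\z(\kk)/\z(\h).
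\]
The connected subgroup $K$ with Lie algebra $\kk$ is compact and contains $H$.

Let $I_\alpha$ be the set of $i$ for which the projection $\h_\alpha^i$ of $\h_\alpha$ to $\g_i$ is non-zero. Then $[\kk,\kk]$ is the direct sum of all the $\h_\alpha^i$. Let $\kappa_\alpha$ be the negative of the Killing form of $\h_\alpha$, and define $\theta_{i\alpha}$ by $\kappa_\alpha=\theta_{i\alpha}b$ on $\h_\alpha^i$. We have $0<\theta_{i\alpha}<1$ for $i\in P$, and $\theta_{i\alpha}=1$ otherwise.

\subsection{The metric}
Let $g$ be a Casimir metric. An invariant form defining it equals $u_ib^{-1}$ on $\g_i^*$, for some real number $u_i$. The decomposition
\[
\g/\h=\bigoplus_{i\in P}\p_i\;\oplus\;\bigoplus_\alpha\Big(\bigoplus_{i\in I_\alpha}\h_\alpha^i\Big)\Big/\h_\alpha\;\oplus\;\f
\]
is therefore $g$-orthogonal. On $\p_i$ we have $g=y_ib$, with $y_i:=1/u_i>0$. The restriction of $g$ to $\f$ is denoted by $g_0$.

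A covector on the summand belonging to $\alpha$ is a tuple $(\xi_i)_{i\in I_\alpha}$ in $\h_\alpha^*$ with $\sum\xi_i=0$. Its squared length is
\[
\sum_{i\in I_\alpha}r_i|\xi_i|^2,\qquad r_i:=\theta_{i\alpha}u_i,
\]
where $|\cdot|$ is the norm of $\kappa_\alpha$. Positivity implies that $r_i+r_j>0$ for $i\neq j$, and that the determinant $\sum_j\prod_{i\ne j}r_i$ is positive. We put
\[
\sigma_\alpha:=\prod_i r_i\Big/\sum_j\prod_{i\neq j}r_i .
\]
Finally, pull $g$ back to $\kk$. For $i\in P\cap I_\alpha$ define $t_{i\alpha}$ by $g=t_{i\alpha}y_ib$ on $\h_\alpha^i$. Then
\begin{equation}\label{eq:t}
t_{i\alpha}=0\ \text{ if } I_\alpha=\{i\},\qquad
t_{i\alpha}=\frac{r_i}{r_i+r_j}\ \text{ if } I_\alpha=\{i,j\}.
\end{equation}

\begin{definition}
Let $i\in P$ and $I_\alpha=\{i,j\}$ with $j\ne i$. We call $\alpha$ an \emph{edge} at $i$ if $j\in P$, and a \emph{leaf} at $i$ if $j\notin P$. If $|I_\alpha|\geq3$, we call $\alpha$ a \emph{star}.
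\end{definition}

Let $\q\subset\p_i$ be an irreducible $\kk$-module. Let $c_\alpha\geq0$ be twice the eigenvalue on $\q$ of the Casimir operator of $(\h_\alpha^i,b)$. There are $\mu\in\z(\kk_i)$ and, if $\mu\ne0$, an orthogonal complex structure $J$ on $\q$, such that $Z\in\z(\kk_i)$ acts as $b(\mu,Z)J$. Put
\[
\eps:=2b(\mu,\mu),\qquad E:=u_i^2\,\frac{g_0(\mu,\mu)}{b(\mu,\mu)},
\]
with $E:=0$ if $\mu=0$. Equation \eqref{eq:killing} for $(\g_i,\kk_i,b)$ gives
\begin{equation}\label{eq:budget}
\eps+\sum_\alpha c_\alpha\leq1.
\end{equation}

\subsection{The equations}
Special cases of the following equations appear in \cite{Jensen,DZ} for leaves, in \cite{LW} for edges and in \cite{WZ90} for the torus.

\begin{proposition}\label{prop:equations}
Let $g$ be an Einstein Casimir metric. For every irreducible $\q\subset\p_i$, every covector $(\xi_i)_{i\in I_\alpha}$ as above and every $\xi\in\f^*$ we have
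\begin{gather}
y_i(1+\eps E)+\sum_\alpha c_\alpha t_{i\alpha}=1+\eps+\sum_\alpha c_\alpha,\label{eq:E1}\\
\sum_{i\in I_\alpha}r_i(u_i+2\sigma_\alpha-1)|\xi_i|^2=0,\label{eq:E2}\\
g_0^{-1}(\xi,\xi)=\sum_{i\in P}u_i^2\,\omega_i(\xi,\xi).\label{eq:E3}
\end{gather}
Here $\omega_i(\xi,\xi)$ is the squared $b$-norm of the pull-back of $\xi$ to $\z(\kk_i)$.
\end{proposition}
\begin{proof}
The map $G/H\to G/K$ is a Riemannian submersion with totally geodesic fibers. Up to sign, its O'Neill tensor is $\frac12[X,Y]_\kk$. We use the formulas for the Ricci tensor in \cite[9.36, 9.80]{Besse}. Let $e_l$ denote a $b$-orthonormal basis of $\p_i$.

Let $X\in\q$ with $b(X,X)=1$. By \eqref{eq:ricci}, the Ricci curvature of the base at $X$ is $\frac14(1+\eps+\sum c_\alpha)$. From this we have to subtract
\begin{align*}
\frac{u_i}{2}\sum_l|[X,e_l]_\kk|_g^2
&=\frac{u_i}{2}\sum_{a,a'}b([Z_a,X],[Z_{a'},X])\,g(Z_a,Z_{a'})\\
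&=\frac14\Big(\sum_\alpha c_\alpha t_{i\alpha}+y_i\eps E\Big),
\end{align*}
where $Z_a$ is a $b$-orthonormal basis of $\kk_i$. The difference equals $y_i/4$, which is \eqref{eq:E1}.

Let $U$ be vertical and $\xi=g(U,\cdot)$. Then $\Ric(U,U)$ is the Ricci curvature of the fiber plus
\begin{equation}\label{eq:vertical}
\frac14\sum_{i\in P}u_i^2\sum_{l,l'}\xi([e_l,e_{l'}]_\kk)^2 .
\end{equation}
If $\xi=b(W,\cdot)$ on $\kk_i$, the inner sum is $-\operatorname{tr}_{\p_i}(\ad W)^2$. This equals $b(W,W)$ for $W\in\z(\kk_i)$, and $(1-\theta_{i\alpha})b(W,W)$ for $W\in\h_\alpha^i$. The fiber is locally a Riemannian product of a flat factor tangent to $\f$ and one factor for each $\alpha$. This gives \eqref{eq:E3}.

On the factor belonging to $\alpha$ we apply \eqref{eq:ricci} with $Q=\bigoplus r_i^{-1}\kappa_\alpha$, for which $C=\sigma_\alpha$. The Ricci curvature of the fiber is then $\frac14\sum(r_i^2+2\sigma_\alpha r_i)|\xi_i|^2$. By continuity this also holds if some $r_i$ vanishes. The term \eqref{eq:vertical} equals $\frac14\sum(1-\theta_{i\alpha})u_ir_i|\xi_i|^2$. Their sum is $\frac14\sum r_i|\xi_i|^2$, which gives \eqref{eq:E2}.
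\end{proof}

\begin{lemma}\label{lem:fibers}
Let $g$ be an Einstein Casimir metric.
\begin{enumerate}[$(i)$]
\item Let $\alpha$ be a star. Either $u_i=\big(1+2/\sum_j\theta_{j\alpha}^{-1}\big)^{-1}$ for all $i\in I_\alpha$, or one of these $u_i$ is $0$ and the others are $1$.
\item Let $\alpha$ be a leaf or an edge at $i$, with $I_\alpha=\{i,j\}$. Put $t=t_{i\alpha}$, $\theta=\theta_{i\alpha}$ and $\lambda=\theta(\theta_{j\alpha}^{-1}-1)\geq0$. Then $\lambda=0$ for a leaf, and in both cases
\begin{equation}\label{eq:yt}
y_i=(1-\theta)t+\frac\theta t+\lambda\frac{(1-t)^2}{t}.
\end{equation}
\item If $I_\alpha=\{i,j\}$ is disjoint from $P$, then $r_i+r_j=1$.
\end{enumerate}
In particular, $(u_i)_{i\in P}$ determines $g$ up to finitely many possibilities.
\end{lemma}
\begin{proof}
By \eqref{eq:E2}, any two of the numbers $r_i(u_i+2\sigma_\alpha-1)$ add up to zero. For a star they therefore all vanish. Since at most one $r_i$ is zero, $(i)$ follows.

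For $I_\alpha=\{i,j\}$ the equation reads $r_iu_i+r_ju_j+2r_ir_j=r_i+r_j$. This gives $(iii)$. Substituting $r_i=\theta/y_i$ and $r_j=r_i(1-t)/t$ gives $(ii)$.

Finally, \eqref{eq:yt} has at most two solutions $t$, each of which determines $r_i+r_j$, and $g_0$ is determined by \eqref{eq:E3}.
\end{proof}

\begin{remark}
For $S^7=(Sp(2)\times Sp(1))/(Sp(1)\times Sp(1))$ there is one leaf, and the equations are $y+\frac t2=2$ and $y=\frac t3+\frac2{3t}$. The solutions $t=2$ and $t=\frac25$ are the round metric and Jensen's metric.
\end{remark}

\section{Finiteness}\label{sec:finiteness}
We now allow complex values in the equations. Arguments are taken in $(-\pi,\pi]$, and
\[
\varphi:=\pi/8,\qquad \Delta:=\{E\in\C:\ |E|^2\leq\Re E,\ \Im E\geq0\}.
\]
Thus $\Delta$ is the upper half of the closed disc with diameter $[0,1]$.

\subsection{Two estimates}
The first estimate concerns the equation of a leaf.

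\begin{lemma}\label{lem:leaf}
Let $0<\theta<1$ and $y=(1-\theta)t+\theta/t\ne0$, with $\arg y=-\varphi$. Then $\varphi\leq|\arg t|<\pi/2$. If $\arg t>0$, then $|t|^2<\theta/(1-\theta)$.
\end{lemma}
\begin{proof}
Write $t=pe^{\mathrm i\psi}$ with $p>0$. All statements follow from
\[
\Re y=\big((1-\theta)p+\theta/p\big)\cos\psi,\qquad
\Im y=\big((1-\theta)p-\theta/p\big)\sin\psi.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sector}
Let $y,t,\theta$ be as in Lemma \ref{lem:leaf}. Let $c,c',\eps\geq0$ with $c+c'+\eps\leq1$. Let $E\in\Delta$, and let $D\in\C$ satisfy $\Re D\geq0$ and $0\leq-\Im D\leq0.21\,c'$. Then
\[
y(1+\eps E)+ct\neq1+\eps+c+D .
\]
\end{lemma}
\begin{proof}
Put $F=1+\eps E$ and $A=1+\eps+c+D$, and suppose that $yF+ct=A$. Let $\chi=\arg F\geq0$ and $\beta=-\arg A\geq0$. We have $|F|\leq1+\eps$ and $\sin\chi\leq\eps/(2+\eps)\leq\frac13$. Since $3\arcsin\frac13<1.02$, we obtain
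\begin{equation}\label{eq:angles}
\chi\leq\frac{1.02\,\eps}{2+\eps}<\varphi,\qquad \beta\leq\frac{0.21\,c'}{1+\eps+c}.
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
(1+\eps)(\varphi-\chi)\leq(1-\eps)\big(\chi+\tfrac13\big).
\end{equation}
By Lemma \ref{lem:leaf} there are two cases.

Suppose $-\pi/2<\arg t\leq-\varphi$. Since $\arg(yF)=\chi-\varphi$, the sum $yF+ct$ has argument at most $\chi-\varphi$. Hence $\varphi-\chi\leq\beta$, and \eqref{eq:claim} follows from \eqref{eq:angles}.

Suppose $\arg t\geq\varphi$. Put $L=(1-\theta)F+c$. Then
\[
Lt^2-At+\theta F=0,\qquad |L|+\theta|F|\leq1+\eps+c\leq|A|.
\]
Hence $z:=4\theta FL/A^2$ satisfies $|z|\leq1$. Let $s$ be the principal square root of $1-z$, and write $s=|s|e^{\mathrm i\tau}$ with $|\tau|\leq\pi/4$. From $|s^2-1|\leq1$ we get $|s|^2\leq2\cos2\tau$, and so
\[
(\Im s)^2\leq\cos2\tau\,(1-\cos2\tau)\leq\tfrac14 .
\]
Since $\Re s\geq|\Im s|$, this gives $|\arg(1+s)|\leq\frac13$. The roots of the quadratic equation are
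\[
\frac{A(1+s)}{2L}\qquad\text{and}\qquad\frac{2\theta F}{A(1+s)} .
\]
The first has argument at most $\frac13<\varphi$, because $\arg A\leq0\leq\arg L$. Therefore $t$ is the second root, and $\arg t\leq\chi+\beta+\frac13$.

Furthermore $(\Re s)^2\geq\Re(s^2)\geq1-|z|$, so
\begin{align*}
|A(1+s)|&\geq|A|+\sqrt{|A|^2-4\theta|F||L|}\\
&\geq|L|+\theta|F|+\big||L|-\theta|F|\big|\geq2\theta|F|.
\end{align*}
Thus $|t|\leq1$. It follows that $yF=A-ct$ has real part at least $1+\eps$. By \eqref{eq:angles} we have $c\beta\leq0.105\,c'$, and hence
\[
-\Im(yF)\leq0.21\,c'+c\big(\chi+\beta+\tfrac13\big)\leq(c+c')\big(\chi+\tfrac13\big).
\]
Now \eqref{eq:claim} follows from $\varphi-\chi\leq\tan(\varphi-\chi)=-\Im(yF)/\Re(yF)$.

Finally, \eqref{eq:claim} and \eqref{eq:angles} give
\[
0.056+0.72\,\eps\leq\big(\varphi-\tfrac13\big)+\big(\varphi+\tfrac13\big)\eps\leq2\chi\leq\frac{2.04\,\eps}{2+\eps}.
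\]
This says that $0.72\,\eps^2-0.544\,\eps+0.112\leq0$. The discriminant of this polynomial is negative, a contradiction.
\end{proof}

\subsection{A curve of solutions}
Suppose that $G/H$ has infinitely many Einstein Casimir metrics. To each of them we assign the tuple consisting of the $u_i$ with $i\in P$, the $t_{i\alpha}$ of the leaves and edges, and the matrix $g_0$. These tuples form a semialgebraic set $\mathcal S$. By Lemma \ref{lem:fibers}, the vector $u=(u_i)_{i\in P}$ takes infinitely many values on $\mathcal S$.

Hence $\mathcal S$ contains a semialgebraic arc on which $u$ is not constant. The complex Zariski closure of the arc has an irreducible component $\Sigma$ which is a curve, meets $\mathcal S$ in infinitely many points, and on which $u$ is not constant. We delete from $\Sigma$ the finitely many zeros of the $u_i$, of the $t_{i\alpha}$ just listed, and of $\det g_0$. The curve $\Sigma$ remains connected.

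Every rational identity which holds on $\mathcal S$ also holds on $\Sigma$. This applies to \eqref{eq:E3}, to \eqref{eq:yt}, to \eqref{eq:t} for edges, and to \eqref{eq:E1} if $i$ belongs to no star.

\begin{lemma}\label{lem:flag}
If $u_i$ is not constant on $\Sigma$, then $i$ belongs to no star, and $\kk_i$ is the centralizer of $\z(\kk_i)$ in $\g_i$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{lem:fibers}$(i)$. Consider a pole of $y_i$ on the smooth projective model of $\Sigma$. Let $\alpha$ be a leaf or an edge at $i$. By \eqref{eq:yt}, the function $t_{i\alpha}$ has a zero or a pole at this point. Accordingly, $t_{i\alpha}/y_i$ tends to $0$ or to $1/(1-\theta+\lambda)>0$.

Suppose that $\mu=0$ for some irreducible $\q\subset\p_i$. Dividing \eqref{eq:E1} by $y_i$ and passing to the limit gives
\[
1+\sum_\alpha c_\alpha\lim(t_{i\alpha}/y_i)=0,
\]
which is impossible. Hence $\z(\kk_i)$ annihilates no non-zero vector of $\p_i$.
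\end{proof}

The function $\max_{j\in P}|\arg u_j|$ is continuous on $\Sigma$ and vanishes on $\Sigma\cap\mathcal S$. It also takes the value $\pi$, because a non-constant $u_j$ omits only finitely many complex values. Therefore it takes the value $\varphi$.

Our equations have real coefficients. After complex conjugation if necessary, we thus have a solution and an index $i$ with
\begin{equation}\label{eq:boundary}
\arg u_i=\varphi,\qquad|\arg u_j|\leq\varphi\quad\text{for all }j\in P.
\end{equation}
The constant $u_j$ are positive, so Lemma \ref{lem:flag} applies to $i$. We fix this solution, and we write $y=y_i$ and $t_\alpha=t_{i\alpha}$. Note that $\arg y=-\varphi$.

The next lemma confines the influence of all the other factors of $\g$ to a small region. Its first part is the positivity argument known from electrical networks, compare \cite{COSW}.

\begin{lemma}\label{lem:neighbors}
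For every irreducible $\q\subset\p_i$ we have $E\in\Delta$. For every edge $\alpha$ at $i$ we have $|t_\alpha|\leq1$ and $0\leq\Im t_\alpha\leq0.21$.
\end{lemma}
\begin{proof}
Let $\nu\in\f$ be the image of $\mu/\sqrt{b(\mu,\mu)}$. Put $\xi=g_0(\nu,\cdot)\in\f^*\otimes\C$ and $e=\xi(\nu)$, so that $E=u_i^2e$. By \eqref{eq:E3},
\[
\bar e=g_0^{-1}(\xi,\bar\xi)=\sum_ju_j^2\,\omega_j(\xi,\bar\xi).
\]
Here $\omega_j(\xi,\bar\xi)\geq0$ for all $j$, and $\omega_i(\xi,\bar\xi)\geq|e|^2$. Multiplying by $\bar u_i^2$ shows that $\bar E-|E|^2$ is a non-negative combination of the numbers $\bar u_i^2u_j^2$. By \eqref{eq:boundary} their arguments lie in $[-\pi/2,0]$. Hence $E\in\Delta$.

For an edge, \eqref{eq:t} gives $t_\alpha=(1+pe^{-\mathrm i\psi})^{-1}$ with $p>0$ and $0\leq\psi\leq2\varphi$. Thus $|t_\alpha|\leq1$ and
\[
0\leq\Im t_\alpha=\frac{\sin\psi}{p+p^{-1}+2\cos\psi}\leq\tfrac12\tan\varphi<0.21.\qedhere
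\]
\end{proof}

\subsection{The cases}
We now show case by case that \eqref{eq:boundary} is impossible. First note that it suffices to find an irreducible $\q\subset\p_i$ on which at most one leaf acts non-trivially. Indeed, let $c$ and $t$ belong to this leaf. Put
\[
c'=\sum c_\alpha,\qquad D=\sum c_\alpha(1-t_\alpha),
\]
where the sums run over the remaining simple ideals of $\kk_i$. If no leaf acts on $\q$, take $c=0$, $\theta=\frac12$ and any $t$ with $y=\frac12(t+t^{-1})$. By \eqref{eq:t}, \eqref{eq:budget} and Lemma \ref{lem:neighbors}, the hypotheses of Lemma \ref{lem:sector} hold. This contradicts \eqref{eq:E1}.

\vspace{3pt}
\paragraph{\textbf{Case $\g_i\not\cong\su(n)$ for all $n\geq3$}}
By Lemma \ref{lem:flag} we can choose a Cartan subalgebra in $\kk_i$ and simple roots of $\g_i$ such that a proper subset of them are the simple roots of $\kk_i$. A highest root vector then lies in $\p_i\otimes\C$ and generates an irreducible $\kk_i$-module $V$. Let $\q=(V+\bar V)\cap\p_i$. A simple ideal of $\kk_i$ acts non-trivially on $\q$ only if one of its simple roots is not orthogonal to the highest root. In the present case the highest root is a multiple of a fundamental weight. So there is at most one such ideal, and we are done.

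\vspace{3pt}
In the remaining cases $\g_i=\su(n)$ and $\kk_i=\mathfrak s(\mathfrak u(n_1)\oplus\dots\oplus\mathfrak u(n_m))$, with $m\geq2$. Each pair of blocks gives an irreducible module $\C^{n_a}\otimes(\C^{n_{a'}})^*$, on which the simple ideals of the other blocks act trivially. If some block has size $1$, or its ideal is not a leaf, we choose a pair containing this block and are done.

So let all $n_a\geq2$, and let all $\su(n_a)$ be leaves. For the module of the first two blocks we have
\[
\theta_a=\frac{n_a}n,\qquad c_a=\theta_a-\frac1{nn_a},\qquad \eps=\frac1{nn_1}+\frac1{nn_2}.
\]
With $S:=\theta_1+\theta_2$, the equations are
\begin{equation}\label{eq:twoleaves}
y(1+\eps E)+c_1t_1+c_2t_2=1+S,\qquad y=(1-\theta_a)t_a+\theta_a/t_a .
\end{equation}

\vspace{3pt}
\paragraph{\textbf{Case $\g_i=\su(n)$ and $m=2$}}
Let $n_1\geq n_2$. Since $\theta_1+\theta_2=1$, the two solutions of the equation for $t_2$ are
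\[
\theta_2t_1/\theta_1\qquad\text{and}\qquad 1/t_1=(y-\theta_2t_1)/\theta_1 .
\]
For the first solution, \eqref{eq:twoleaves} contradicts Lemma \ref{lem:sector} with
\[
t=t_1,\qquad c=c_1+c_2\theta_2/\theta_1,\qquad c'=0,\qquad D=c_2(1-\theta_2/\theta_1).
\]
For the second, put $k=1+c_2/\theta_1\geq1$ and $\tilde c=c_1-c_2\theta_2/\theta_1\in[0,c_1]$. Then \eqref{eq:twoleaves} becomes
\[
y\Big(1+\frac\eps kE\Big)+\frac{\tilde c}k\,t_1=1+\frac\eps k+\frac{\tilde c}k .
\]
This contradicts Lemma \ref{lem:sector} with $c'=D=0$.

\vspace{3pt}
\paragraph{\textbf{Case $\g_i=\su(n)$ and $m\geq3$}}
Let $n_1\geq n_2$ be the sizes of the two smallest blocks. Then $2\theta_1+\theta_2\leq1$, $S\leq\frac23$ and $\eps\leq\frac1n\leq\frac16$. By Lemma \ref{lem:leaf} we have $\Re t_a>0$. Since $E\in\Delta$, the real part of \eqref{eq:twoleaves} gives
\[
|y|\cos\varphi\leq\Re\big(y(1+\eps E)\big)\leq1+S.
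\]
Since $\theta_a\leq\frac12$, Lemma \ref{lem:leaf} also gives
\[
\Im(e^{\mathrm i\varphi}t_a)\leq\sqrt{\theta_a/(1-\theta_a)}\leq\theta_a+\tfrac12 .
\]
Multiply \eqref{eq:twoleaves} by $e^{\mathrm i\varphi}$ and take imaginary parts. Using $\Im E\leq\frac12$, $c_a\leq\theta_a$ and $c_1+c_2=S-\eps$, we obtain
\[
(1+S)\sin\varphi\leq\frac{(1+S)\eps}{2\cos\varphi}+\theta_1^2+\theta_2^2+\frac{S-\eps}2 .
\]
As $\sin\varphi>0.382$ and $\cos\varphi>0.92$, this implies
\[
0.382<\theta_1^2+\theta_2^2+0.12\,S+0.068 .
\]
The function $\theta_1^2+\theta_2^2+0.12\,S$ is convex, and $(\theta_1,\theta_2)$ lies in the triangle with vertices $(0,0)$, $(\frac12,0)$ and $(\frac13,\frac13)$. Its maximum there is $0.31$. We get $0.382<0.378$, a contradiction.

\vspace{1em}
All cases are excluded, so we have proved the following.

\begin{theorem}\label{thm:casimir}
For all compact connected Lie groups $H\subset G$, there are only finitely many Casimir metrics on $G/H$ with $\Ric=\frac14g$.
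\end{theorem}

\subsection{Arbitrary presentations}
A $G$-invariant metric can be naturally reductive with respect to a group other than $G$. It remains to take this into account.

\begin{theorem}\label{thm:main}
\begin{enumerate}[$(i)$]
\item Up to homothety, there are only countably many compact simply connected naturally reductive Einstein manifolds. Every $C^2$-continuous path of such metrics on a fixed manifold consists of homothetic metrics.
\item For every $n\geq2$ there is a number $N(n)$ with the following property. Let $G/H$ be an $n$-dimensional simply connected homogeneous space of a compact connected Lie group. Then the $G$-invariant naturally reductive Einstein metrics on $G/H$ form at most $N(n)$ homothety classes.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)$ Up to isomorphism there are countably many pairs $H\subset G$ of compact connected Lie groups. So the first statement follows from Lemma \ref{lem:casimir} and Theorem \ref{thm:casimir}. After normalization, a path of metrics gives a continuous path in the Gromov--Hausdorff space of isometry classes of compact metric spaces. Its image is a countable connected metric space, hence a point.

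$(ii)$ We may assume that $G$ acts effectively, so that $\dim\g\leq\frac12n(n+1)$. Choose a reductive decomposition $\g=\h\oplus\m$ and an adapted basis. Let $\mathcal E$ be the set of inner products $g$ on $\m$ which define an invariant naturally reductive metric with $\Ric=\frac14g$. The tensors $\nabla^jR$ at the origin are universal polynomials in the structure constants and the entries of $g$ and $g^{-1}$.

We express natural reductivity by a finite condition. An infinitesimal model on $(\m,g)$ is a pair $(T,\tilde R)$ of a torsion and a curvature tensor which satisfies the algebraic Ambrose--Singer identities, see \cite{Storm,Tricerri}. Every model belongs to a locally homogeneous space \cite{Tricerri}. The tensors $\nabla^jR$ of that space are universal polynomials in $T$, $\tilde R$, $g$ and $g^{-1}$. We claim that $g$ is naturally reductive if and only if some model with totally skew $T$ has the same tensors $\nabla^jR$ as $g$ for $0\leq j\leq n^2$.

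The condition is clearly necessary. For the converse we use Singer's theorem in the form of \cite{NT}: two locally homogeneous spaces are locally isometric if their tensors $\nabla^jR$ agree for $j\leq k+2$, where $k\leq\frac12n(n-1)$ is the Singer invariant. So the transitive algebra of Killing fields of the model acts on an open subset of $G/H$. These fields extend to $G/H$, because it is analytic and simply connected \cite{Nomizu}. They generate a transitive group with respect to which $g$ is naturally reductive. This proves the claim.

Hence $\mathcal E$ is the projection of a set defined by polynomial equations and inequalities. Their number, their degrees and the number of variables are bounded in terms of $n$. Therefore $\mathcal E$ is semialgebraic and has at most $N(n)$ connected components, each of which is path connected \cite{BCR}. By $(i)$, the metrics in one component are homothetic.
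\end{proof}

\section{Normal metrics}\label{sec:normal}
Let $g$ be a normal metric on $G/H$ with $\Ric=\frac14g$, induced by an invariant inner product $Q$ on $\g$. Then all $u_i$ are positive, and $-B=u_iQ$ on $\g_i$. By \eqref{eq:ricci},
\begin{equation}\label{eq:normal}
-B(X,X)+2Q(CX,X)=Q(X,X)\qquad\text{for all }X\in\m=\h^\perp .
\end{equation}
Here $Q(CX,X)\geq0$, with equality exactly when $X$ commutes with $\h$.

Let $i\in P$. If $\kk_i=0$, then $u_i=1$. If $\kk_i\neq0$, it acts non-trivially on $\p_i\subset\m$, since $\g_i$ is simple. Then \eqref{eq:normal} shows that
\begin{equation}\label{eq:nofixed}
u_i<1,\quad\text{and no non-zero vector of $\p_i$ commutes with $\kk_i$.}
\end{equation}
Consequently $Q+B$ is positive definite on $\z(\kk)=\bigoplus\z(\kk_i)\oplus\z(\g)$. The $Q$-orthogonal complement of $\z(\h)$ in $\z(\kk)$ lies in $\m$ and commutes with $\h$. By \eqref{eq:normal} it is zero. Thus
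\begin{equation}\label{eq:center}
\z(\h)=\z(\kk),
\end{equation}
and $E=0$ in \eqref{eq:E1}.

We now show that the pair $(\g,\h)$ determines $g$. For a star only the first alternative of Lemma \ref{lem:fibers}$(i)$ can occur. So let $i\in P$ belong to no star, and let $\kk_i\neq0$. Then $y:=y_i>1$. For any irreducible $\q\subset\p_i$, equation \eqref{eq:E1} reads
\begin{equation}\label{eq:monotone}
1=\frac{\eps}{y-1}+\sum_\alpha c_\alpha\frac{1-t_{i\alpha}}{y-1}.
\end{equation}
For a leaf or an edge we have $0<t<1$ by \eqref{eq:t}, and \eqref{eq:yt} can be written as
\[
y-1=(1-t)\,h(t),\qquad h(t):=\frac\theta t-(1-\theta)+\lambda\frac{1-t}t .
\]
The function $h$ is strictly decreasing. On the subinterval of $(0,1)$ where $h>0$, the function $(1-t)h(t)$ is strictly decreasing as well. Hence $y$ determines $t$, and $(1-t)/(y-1)=1/h(t)$ is a strictly decreasing function of $y$. For all other $\alpha$ in the sum, $t_{i\alpha}=0$.

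So the right-hand side of \eqref{eq:monotone} is strictly decreasing in $y$, and there is at most one solution. All $y_i$ with $i\in P$ are now determined, and with them the $t_{i\alpha}$ of all leaves and edges. By Lemma \ref{lem:fibers} and \eqref{eq:center}, so is $g$. This is the first part of the following result.

\begin{theorem}\label{thm:normal}
\begin{enumerate}[$(i)$]
\item Let $G$ be a compact connected Lie group, and let $H$ be a closed subgroup such that $G/H$ is not a torus. Then $G/H$ has at most one normal Einstein metric up to scaling.
\item In each dimension there are only finitely many compact simply connected normal homogeneous Einstein manifolds up to homothety.
\end{enumerate}
\end{theorem}
\begin{proof}
For $(i)$, pass to the identity component of $H$ and apply the discussion above.

For $(ii)$, let $G$ act effectively. Then $\z(\g)=0$ by \eqref{eq:center}, and $\dim\g$ is bounded. So there are finitely many possibilities for $\g$. Each of them has finitely many conjugacy classes of semisimple subalgebras, so we may fix $[\h,\h]$.

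By \eqref{eq:center} we have $\z(\h)=\bigoplus\z(\kk_i)$. By \eqref{eq:nofixed}, each non-zero $\z(\kk_i)$ is a maximal abelian subalgebra of the centralizer of $[\h,\h]$ in $\g_i$. Such a subalgebra is unique up to a conjugation which fixes $[\h,\h]$ and the other factors of $\g$. Hence there are finitely many pairs $(\g,\h)$, and $(i)$ applies to each of them.
\end{proof}

\end{document}
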